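\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\title{Designs, $r$-uniform hypergraphs, and equality in de Caen's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathsf{A}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We consider $r$-uniform hypergraphs in which every $r+1$ vertices span fewer than $k$ hyperedges, where $3\le k\le r+1$. The classical bound of de Caen and Sidorenko says that their limiting density is at most $(k-2)/r$. This is sharp for triangle-free graphs and, by constructions of Baber and of Gunderson and Semeraro, for $r=4$ and $k=3$. We prove that it is sharp in no other case. In particular, for each $r\ne 2,4$ there are only finitely many $(r-1)$-designs in which every $r+1$ points span $0$ or $2$ blocks. We also show that a weaker form of these designs exists in every uniformity: there are large hypergraphs with at most $2$ hyperedges on any $r+1$ vertices in which every $r-1$ vertices lie in $\Omega(n/r^4)$ hyperedges.
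\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal F$ be an $r$-uniform hypergraph, or \emph{$r$-graph}. We write $\ex(n,\mathcal F)$ for the largest size of an $\mathcal F$-free $r$-graph on $n$ vertices, and $\pi(\mathcal F)=\lim_{n\to\infty}\ex(n,\mathcal F)/\binom nr$ for the \emph{Tur\'an density} of $\mathcal F$. The first hypergraphs for which this density is positive have $r+1$ vertices. For $3\le k\le r+1$, let $\calH^r_k$ be the $r$-graph with $r+1$ vertices and $k$ hyperedges, which is unique up to isomorphism. This family contains the triangle, $K_4^-$, the tetrahedron and all of the complete hypergraphs $K^r_{r+1}$. The basic upper bound for it is
\begin{equation}\label{eq:decaen}
\pi(\calH^r_k)\le \frac{k-2}{r}.
\end{equation}
It follows from counting arguments of Sidorenko \cite{S82} and de Caen \cite{dC83}; see also \cite[Corollary 3.9]{MT}.

For $r=2$, equality in \eqref{eq:decaen} is Mantel's theorem. One other case of equality is known. Frankl and F\"uredi \cite{FF84} asked how many hyperedges an $r$-graph can have if every $r+1$ vertices span $0$ or $2$ of them. Recall that an $s-(n,r,\lambda)$ \emph{design} is an $r$-graph on $n$ vertices in which each $s$-set lies in exactly $\lambda$ hyperedges. Gunderson and Semeraro \cite{GS17} showed that the answer is at most $\frac{n}{r^2}\binom n{r-1}$, and that a hypergraph of this size must be an $(r-1)-(n,r,n/r)$ design. For $r=4$ they constructed infinitely many such designs from quadratic residues. This gives $\pi(\calH^4_3)=1/4$, a value first obtained by Baber from random tournaments (see \cite{GS17}). Further examples for $r=4$ come from skew Hadamard matrices \cite{BBLZ}.

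It is natural to look for the same phenomenon in higher uniformities, and there is some evidence in its favour. In \cite{GS22}, Gunderson and Semeraro found a $5-(12,6,2)$ design with the Frankl--F\"uredi property and proved that $9/64\le\pi(\calH^6_3)\le 1/6$. Improving on bounds of Sidorenko \cite{S24} and Clemen \cite{Cl}, Pikhurko, Yang and Zhu \cite{PYZ} recently showed that $\pi(\calH^r_3)\ge(e^{-1}-o(1))/r$, and that $\pi(\calH^r_k)=(1+o(1))k/r$ when $k/\log r\to\infty$.

In the other direction, \eqref{eq:decaen} has been improved for $K_4^-$ (see \cite{M03,FV13}), and for $k=r+1$ by Chung and Lu \cite{CL99} when $r$ is odd and by Lu and Zhao \cite{LZ09} when $r\ge4$ is even. The proof of Lu and Zhao rests on a classification of the $r$-graphs in which every $r+1$ vertices span $0$ or $r$ hyperedges, and it is the closest predecessor of this work. For $r\ge5$ and $k\le r$, we are not aware of any earlier improvement of \eqref{eq:decaen}.

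Our main result determines all cases of equality.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $3\le k\le r+1$. Then $\pi(\calH^r_k)=(k-2)/r$ if and only if $k=3$ and $r\in\{2,4\}$.
\end{theorem}

Thus $\pi(\calH^6_3)<1/6$, and more generally the bound $\frac n{r^2}\binom n{r-1}$ in the Frankl--F\"uredi problem is not even asymptotically attained unless $r\in\{2,4\}$. The proof uses compactness and gives no explicit value for the gap. For $k=r+1$ and for $K_4^-$, the papers cited above give explicit gaps and so prove more.

Theorem \ref{thm:main} shows that the designs of \cite{GS17} are exceptional in a strong sense. A design is \emph{trivial} if it is empty or complete, and it is a \emph{Steiner system} if $\lambda=1$.

\begin{corollary}\label{cor:designs}
Let $r\ge3$ and let $n$ be sufficiently large. Let $\calD$ be a non-trivial $(r-1)-(n,r,\lambda)$ design such that the number of hyperedges spanned by $r+1$ vertices takes at most two values. Then, after replacing $\calD$ by its complement if necessary, one of the following holds:
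\begin{itemize}
\item[(a)] $\calD$ is a Steiner system;
\item[(b)] $r=4$, $\lambda=n/4$, and every $5$ vertices span $0$ or $2$ hyperedges.
\end{itemize}
\end{corollary}

Since extremal designs do not exist in general, one may ask how close it is possible to come to one. The \emph{minimum codegree} of an $r$-graph is the least number of hyperedges containing an $(r-1)$-set. The \emph{codegree density} $\pi_{\rm co}(\mathcal F)$ of Mubayi and Zhao \cite{MZ07} is the limit, as $n\to\infty$, of the largest minimum codegree of an $n$-vertex $\mathcal F$-free $r$-graph, divided by $n$. It is at most $\pi(\mathcal F)$. The codegree density of $\calH^r_3$ is $1/4$ for $r=3$ by \cite{FPVV} and for $r=4$ by \cite{GS17}. For general $r$, the best lower bound we know of is $2^{1-r}$, which comes from random higher order tournaments \cite{LT10,RRS}. We show that the true rate of decay is polynomial.

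\begin{theorem}\label{thm:codegree}
For every $r\ge3$, we have $\pi_{\rm co}(\calH^r_3)\ge 1/(800r^4)$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. If equality holds in \eqref{eq:decaen}, then almost all sets of vertices satisfy certain exact identities. These identities are inherited by the highly atypical independent sets that Ramsey's theorem provides. We attach two random vertices to such a set and study their links. The links are independent of each other, but the identities tie them together, and this determines their structure almost completely. Passing to an order-homogeneous sequence and averaging along it are standard tools in model theory and in the study of contractable arrays (see \cite{K05}). We prove the few facts that we need.

The paper is organized as follows. Section \ref{sec:bounds} recalls the proof of \eqref{eq:decaen} and records what equality means. In Section \ref{sec:limit}, a limiting hypergraph is extracted from any case of equality, and its links are analysed in Section \ref{sec:links}. Theorem \ref{thm:main} and Corollary \ref{cor:designs} are deduced in Section \ref{sec:equality}. Section \ref{sec:codegree} contains the construction for Theorem \ref{thm:codegree} and can be read on its own. We end with some questions in Section \ref{sec:open}.

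\section{Extremal bounds}\label{sec:bounds}

In Sections \ref{sec:bounds}--\ref{sec:equality}, fix $r\ge3$ and $3\le k\le r+1$, and put
\[
t=k-1,\qquad p=\frac{k-2}{r}.
\]
Thus $2\le t\le r$, $0<p<1$ and $t=1+rp$. We abbreviate $B\cup\{x\}$ to $B+x$ and $B\setminus\{x\}$ to $B-x$. The number of hyperedges spanned by a set $X$ is denoted by $e(X)$. In an $r$-graph on $n$ vertices, $d(B)$ denotes the number of hyperedges containing the $(r-1)$-set $B$, divided by $n$.

The following is de Caen's double count, with the error terms retained.

\begin{proposition}\label{prop:count}
Let $\calH$ be an $\calH^r_k$-free $r$-graph with $n$ vertices and $\rho\binom nr$ hyperedges. If $X$ is a uniformly random $(r+1)$-set and $B$ is a uniformly random $(r-1)$-set, then
\[
\frac{\E\big[e(X)(t-e(X))\big]}{r(r+1)}+\E\big[(d(B)-\rho)^2\big]=\rho(p-\rho)+O(1/n).
\]
\end{proposition}

\begin{proof}
We have $\E\, e(X)=(r+1)\rho$ and $\E\, d(B)=\rho+O(1/n)$. An ordered pair of distinct hyperedges in an $(r+1)$-set is given by their intersection and two further vertices, so
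\[
\E\big[e(X)(e(X)-1)\big]=r(r+1)\,\E\big[d(B)^2\big]+O(1/n).
\]
Now use $e(X)(t-e(X))=rp\,e(X)-e(X)(e(X)-1)$.
\end{proof}

As $0\le e(X)\le t$, both terms on the left are non-negative, and \eqref{eq:decaen} follows. Moreover, if $\pi(\calH^r_k)=p$, then any sequence of extremal $r$-graphs satisfies
\begin{equation}\label{eq:almost}
\mathbb P\big(e(X)\notin\{0,t\}\big)\to0\qquad\text{and}\qquad \E\,|d(B)-p|\to0\qquad\text{as }n\to\infty.
\end{equation}

\section{Limiting hypergraphs}\label{sec:limit}

We consider $r$-graphs $\calG$ with vertex set $\Q\cup\{y,z\}$, where $y$ and $z$ are two new symbols. Write $f(A)=1$ if $A\in\calG$ and $f(A)=0$ otherwise. For $v\in\{y,z\}$, the \emph{link} of $v$ is $L_v=\{B\subset\Q \mid B+v\in\calG\}$. Let $\Gamma$ be the group of order-preserving bijections of $\Q$, acting trivially on $y$ and $z$. Every order-preserving bijection between finite subsets of $\Q$ extends to an element of $\Gamma$.

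\begin{definition}\label{def:limit}
A \emph{limiting hypergraph} is a random $r$-graph $\calG$ on $\Q\cup\{y,z\}$ such that:
\begin{itemize}
\item[(a)] the distribution of $\calG$ is invariant under $\Gamma$ and under interchanging $y$ and $z$;
\item[(b)] almost surely, $\Q$ spans no hyperedge and every $(r+1)$-set spans $0$ or $t$ hyperedges;
\item[(c)] $L_y$ and $L_z$ are independent;
\item[(d)] $\E[f(B+z)\mid L_y]=p$ for every $(r-1)$-set $B\subset\Q\cup\{y\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:limit}
If $\pi(\calH^r_k)=p$, then a limiting hypergraph exists.
\end{proposition}

\begin{proof}
Let $\calH$ be an extremal $r$-graph on $[n]$ and let $S\subseteq[n]$ have size $s$. Define a random map $\iota:[s]\cup\{y,z\}\to[n]$ which sends $[s]$ onto $S$ in increasing order, and sends $y$ and $z$ to independent uniformly random vertices. Let $\calG_S$ consist of the $r$-sets that $\iota$ maps onto hyperedges of $\calH$, and let $\mu_S$ be its distribution. Put
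\[
\eta(S)=\mathbb P\big(e(X)\notin\{0,t\}\text{ for some $(r+1)$-set $X$ in }\calG_S\big)+\sum_{B}\E\,|d(\iota(B))-p|.
\]
Here $B$ ranges over the $(r-1)$-subsets of $[s]\cup\{y\}$, and $d(\iota(B))=0$ if $\iota$ is not injective on $B$. Note that $\eta(S)\le\eta(W)$ when $S\subseteq W$. If $W$ is a uniformly random set of fixed size $R$, then $\iota$ is injective with probability $1-o(1)$, and in that case its image is a uniformly random $(R+2)$-set. So \eqref{eq:almost} gives $\E\,\eta(W)\to0$ as $n\to\infty$.

Fix an integer $N$. Partition the probability distributions on $r$-graphs with vertex set $[N]\cup\{y,z\}$ into finitely many classes of diameter less than $1/N$ in total variation distance. Colour each $N$-set $S$ by the class of $\mu_S$. By Ramsey's theorem there is an $R$, independent of $n$, such that every $R$-set has a monochromatic subset of size $2N$. Choose $n$ and an $R$-set $W$ with $\eta(W)<1/N$, take such a subset of $W$, and let $S_N$ consist of its first $N$ elements. Every subset of $S_N$ is an initial segment of an $N$-subset of the monochromatic set. Hence $\mu_U$ and $\mu_{U'}$ are within $1/N$ of each other whenever $U,U'\subseteq S_N$ have the same size.

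Let $\nu_{N,s}=\mu_U$, where $U$ consists of the first $s$ elements of $S_N$. Along a subsequence of values of $N$, the distributions $\nu_{N,s}$ converge to a limit $\nu_s$ for every $s$. By the previous paragraph, the restriction of $\nu_s$ to $y$, $z$ and any $s'$ points of $[s]$, relabelled in order, is $\nu_{s'}$. By Kolmogorov's extension theorem, there is a random $r$-graph $\calG$ on $\Q\cup\{y,z\}$ whose restriction to $y$, $z$ and any $s$ rationals has distribution $\nu_s$.

Each $\mu_S$ is symmetric in $y$ and $z$ and makes the two links independent, so (a) and (c) hold. If $\varphi$ is a function of the link of $y$ in $\calG_S$ with $|\varphi|\le1$, then conditioning on $\iota(y)$ gives $|\E[(f(B+z)-p)\varphi]|\le\eta(S)$. This yields (d). Since $\eta(S_N)\to0$, every $(r+1)$-set almost surely spans $0$ or $t$ hyperedges. Finally, the restriction of $\calG_S$ to $[s]$ is not random, so neither is the restriction of $\calG$ to $\Q$. By (a) it is empty or complete, and it is not complete because $t\le r$.
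\end{proof}

From now on, $\calG$ is a limiting hypergraph. All random variables are functions of $\calG$, and identities between them hold almost surely. We next define an operation which averages over the position of one rational vertex.

An element $\sigma\in\Gamma$ acts on random variables, $\xi\mapsto\xi^\sigma$, in such a way that $f(A)^\sigma=f(\sigma(A))$. This action preserves joint distributions. A bounded random variable $\xi$ is \emph{based on} a finite set $F\subset\Q$ if $\xi^\sigma=\xi$ for all $\sigma$ fixing $F$ pointwise. For example, $f(A)$ is based on $A\cap\Q$. A set of $s$ rationals divides the remaining ones into $s+1$ intervals, which we call its \emph{gaps} and number $1,\dots,s+1$ from left to right.

Let $\xi$ be based on $F$ and let $x\in\Q$. Enlarging $F$ if necessary, assume that $x\in F$, and let $I$ be the gap of $F-x$ containing $x$. For $w\in I$, put $\xi_w=\xi^\sigma$, where $\sigma$ is any element of $\Gamma$ that fixes $F-x$ pointwise and sends $x$ to $w$. By invariance, $\alpha=\E[\xi_w^2]$ and $\beta=\E[\xi_w\xi_{w'}]$ do not depend on the choice of distinct $w,w'\in I$. So the averages $\bar\xi_T=|T|^{-1}\sum_{w\in T}\xi_w$ over finite sets $T\subset I$ satisfy
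\[
\E[\bar\xi_T\,\bar\xi_{T'}]=\beta+(\alpha-\beta)\frac{|T\cap T'|}{|T||T'|}.
\]
It follows that they converge in $L^2$ as $|T|\to\infty$. We denote the limit by $\A_x\xi$, and we have
\begin{equation}\label{eq:average}
\E\big[(\A_x\xi)^2\big]=\beta,\qquad \E\big[(\bar\xi_T-\A_x\xi)^2\big]=\frac{\alpha-\beta}{|T|}.
\end{equation}
Since $T$ may be taken arbitrarily close to $x$, the limit does not depend on the choice of $F$. The operator $\A_x$ is linear and preserves expectations and non-negativity. If $\xi$ is a function of $L_v$, then so is $\A_x\xi$.

\begin{lemma}\label{lem:average}
Let $\xi$ and $\zeta$ be based on finite sets $F$ and $F'$, respectively.
\begin{itemize}
\item[(a)] $\A_x\xi$ is based on $F-x$.
\item[(b)] If $x\notin F'$, then $\A_x(\zeta\xi)=\zeta\,\A_x\xi$, and hence $\E[\zeta\xi]=\E[\zeta\,\A_x\xi]$.
\item[(c)] $\A_x\A_{x'}\xi=\A_{x'}\A_x\xi$.
\item[(d)] If $\xi$ is a function of one of $L_y,L_z$ and $\zeta$ is a function of the other, and if $\A_x\xi=0$, then $\A_x(\zeta\xi)=0$.
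\end{itemize}
\end{lemma}

\begin{proof}
An element of $\Gamma$ fixing $F-x$ pointwise permutes the variables $\xi_w$, which gives (a). For (b), note that $(\zeta\xi)_w=\zeta\xi_w$ when $w$ is close to $x$. For (c), the difference $\delta$ of the two sides is based on $F-x-x'$. By (b), each side has inner product $\E[\delta\xi]$ with $\delta$, so $\E[\delta^2]=0$. For (d), independence and \eqref{eq:average} give, for distinct $w,w'$ close to $x$,
\[
\E\big[(\A_x(\zeta\xi))^2\big]=\E[\zeta_w\zeta_{w'}]\,\E[\xi_w\xi_{w'}]=\E\big[(\A_x\zeta)^2\big]\,\E\big[(\A_x\xi)^2\big]=0.\qedhere
\]
\end{proof}

\section{Links}\label{sec:links}

In this section, $B=\{x_1<\dots<x_{r-1}\}$ denotes an $(r-1)$-subset of $\Q$ and $C$ denotes an $(r-2)$-subset of $\Q$. For $v\in\{y,z\}$ and $1\le i\le r-1$, define
\[
\ell^v(B)=f(B+v),\qquad m(C)=f(C+y+z),\qquad g_i^v(C)=\A_w\,\ell^v(C+w)-p,
\]
where $w$ is any point of the $i$th gap of $C$. Thus $p+g^v_i(C)$ is the proportion of points in that gap which extend $C$ to a hyperedge of $L_v$. Since $x_i$ lies in the $i$th gap of $B-x_i$, we have $\A_{x_i}\ell^v(B)=p+g_i^v(B-x_i)$. Each $g^v_i(C)$ has mean $0$, and the covariances
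\[
c_{ij}=\E\big[g_i^v(C)\,g_j^v(C)\big]
\]
depend on neither $C$ nor $v$.

It may help to keep Baber's example in mind. Here $r=4$, the rationals span a transitive tournament, and $y$ assigns an independent random sign to each rational. The link $L_y$ consists of the triples on which the signs alternate. If the two points of $C$ have the same sign, then $(g^y_1,g^y_2,g^y_3)(C)=(-p,p,-p)$, and otherwise it is $(p,-p,p)$. We shall show that every limiting hypergraph behaves in this way.

The main tool is the following form of Definition \ref{def:limit}(b). For every $(r+1)$-set $X$ and every $r$-set $A\subset X$,
\begin{equation}\label{eq:exact}
f(A)\,\big(e(X)-t\big)=0.
\end{equation}
We shall apply it most often to $X=B+y+z$, for which
\begin{equation}\label{eq:faces}
e(X)=\ell^y(B)+\ell^z(B)+\sum_{a=1}^{r-1}m(B-x_a).
\end{equation}

\begin{lemma}\label{lem:m}
For every $x\in C$, we have $\A_x m(C)=p$.
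\end{lemma}

\begin{proof}
Each of the $r+1$ terms in \eqref{eq:faces} has mean $p$. By \eqref{eq:exact},
\[
\E\big[e(X)(e(X)-1)\big]=(t-1)\,\E\,e(X)=r(r+1)p^2,
\]
so the covariances between distinct terms sum to $0$. By Definition \ref{def:limit}(c) and (d), and by symmetry, each of $\ell^y(B)$ and $\ell^z(B)$ is uncorrelated with all the other terms.

For an $(r-3)$-set $D\subset\Q$ and $1\le i\le r-2$, put $\kappa_i(D)=\A_w m(D+w)-p$, where $w$ lies in the $i$th gap of $D$. Let $a<b$ and $D=B-x_a-x_b$. Then $x_a$ lies in gap $a$ of $D$ and $x_b$ lies in gap $b-1$. Two applications of Lemma \ref{lem:average}(b) show that the covariance of $m(D+x_a)$ and $m(D+x_b)$ is $\E[\kappa_a(D)\kappa_{b-1}(D)]$, which does not depend on $D$. Therefore, for any $D$,
\[
0=2\sum_{1\le i\le j\le r-2}\E\big[\kappa_i(D)\kappa_j(D)\big]=\E\Big[\Big(\sum_i\kappa_i(D)\Big)^2\Big]+\sum_i\E\big[\kappa_i(D)^2\big].
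\]
Hence every $\kappa_i(D)$ vanishes.
\end{proof}

\begin{lemma}\label{lem:sign}
For each $i$,
\begin{equation}\label{eq:eigen}
\E\big[(m(C)-p)\,g_i^z(C)\mid L_y\big]=-p\,g_i^y(C),
\end{equation}
and the same holds with $y$ and $z$ interchanged. The vector $g^y(C)=(g_1^y(C),\dots,g_{r-1}^y(C))$ has the same distribution as its negative, and $|g_i^y(C)|\le p$.
\end{lemma}

\begin{proof}
Take $w$ in the $i$th gap of $C$ and let $X=C+w+y+z$. By \eqref{eq:faces} and Lemma \ref{lem:m},
\[
\A_w\,e(X)=g_i^y(C)+g_i^z(C)+m(C)+rp.
\]
Apply $\A_w$ to the identity $m(C)(e(X)-t)=0$. Since $m(C)^2=m(C)$ and $t=1+rp$, we obtain
\[
m(C)\,\big(g_i^y(C)+g_i^z(C)\big)=0.
\]
Thus $g^z(C)=-g^y(C)$ whenever $m(C)=1$. As $\E[m(C)\mid L_y]=p$ and $\E[g_i^z(C)\mid L_y]=0$, this gives \eqref{eq:eigen}. It also shows that, for every bounded Borel function $\psi$,
\[
p\,\E\,\psi(g^z(C))=\E\big[m(C)\psi(g^z(C))\big]=\E\big[m(C)\psi(-g^y(C))\big]=p\,\E\,\psi(-g^y(C)).
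\]
So the distribution of $g^y(C)$ is symmetric. The last assertion follows because $g_i^y(C)\ge-p$.
\end{proof}

Taking $A=B+y$ in \eqref{eq:exact}, and using \eqref{eq:faces} and $t=1+rp$, we get
\begin{equation}\label{eq:key}
\ell^y(B)\Big(\ell^z(B)-p+\sum_{a=1}^{r-1}\big(m(B-x_a)-p\big)\Big)=0.
\end{equation}
The next two lemmas both come from this identity. The first says that a link is determined by its averages.

\begin{lemma}\label{lem:expand}
For $v\in\{y,z\}$,
\begin{equation}\label{eq:expand}
\ell^v(B)=p+\sum_{a=1}^{r-1}g_a^v(B-x_a).
\end{equation}
Moreover, $\sum_i c_{ii}=p-p^2$, and $\A_x g_i^v(C)=0$ for all $i$ and all $x\in C$.
\end{lemma}

\begin{proof}
By symmetry we may take $v=z$. Fix $a$ and let $C=B-x_a$. The variable $\xi=\ell^y(B)-p-g_a^y(C)$ is a function of $L_y$ with $\A_{x_a}\xi=0$. If $\varphi$ depends on finitely many hyperedges of $L_z$, then Lemma \ref{lem:average}(b) and (d) give
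\[
\E\big[(m(C)-p)\,\xi\varphi\big]=\E\big[(m(C)-p)\,\A_{x_a}(\xi\varphi)\big]=0.
\]
Consequently, by Lemma \ref{lem:sign},
\[
\E\big[\ell^y(B)(m(C)-p)\mid L_z\big]=\E\big[(p+g_a^y(C))(m(C)-p)\mid L_z\big]=-p\,g_a^z(C).
\]
Also $\E[\ell^y(B)\mid L_z]=p$. So conditioning \eqref{eq:key} on $L_z$ and dividing by $p$ gives \eqref{eq:expand}.

Now write $\zeta=\ell^z(B)-p$, so that \eqref{eq:expand} reads $\zeta=\sum_a\A_{x_a}\zeta$. By Lemma \ref{lem:average}(b),
\[
p-p^2=\E[\zeta^2]=\sum_a\E[\zeta\,\A_{x_a}\zeta]=\sum_a\E\big[(\A_{x_a}\zeta)^2\big]=\sum_a c_{aa}.
\]
On the other hand, expanding $(\sum_a\A_{x_a}\zeta)^2$ and using Lemma \ref{lem:average}(b) and (c),
\[
\E[\zeta^2]=\sum_a\E\big[(\A_{x_a}\zeta)^2\big]+\sum_{a\ne b}\E\big[(\A_{x_b}\A_{x_a}\zeta)^2\big].
\]
Hence $\A_{x_b}g_a^z(B-x_a)=0$ for all $a\ne b$. Since $B$ is arbitrary, this is the last assertion.
\end{proof}

\begin{lemma}\label{lem:rigid}
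We have $k=3$ and $p=1/r$. Moreover, $|g_1^y(C)|=p$, and there are signs $\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_{r-1}$ such that $g_i^y(C)=\varepsilon_i\,g_1^y(C)$ for all $i$ and $C$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$, possibly equal, and let $C=B-x_i$. We multiply \eqref{eq:key} by $g_j^y(C)g_j^z(C)$ and take expectations term by term. By independence, the first term contributes
\[
\E\big[\ell^y(B)g_j^y(C)\big]\;\E\big[(\ell^z(B)-p)g_j^z(C)\big]=c_{ij}^2.
\]
By \eqref{eq:eigen}, the summand with $a=i$ contributes
\[
-p\,\E\big[\ell^y(B)\,g_j^y(C)^2\big]=-p\,\E\big[(p+g_i^y(C))\,g_j^y(C)^2\big]=-p^2c_{jj}.
\]
Here the term of degree three vanishes because the distribution of $g^y(C)$ is symmetric.

If $a\ne i$, then $x_a\in C$, so $\A_{x_a}g_j^z(C)=0$ by Lemma \ref{lem:expand}. By Lemma \ref{lem:average}(d),
\[
\A_{x_a}\big(\ell^y(B)\,g_j^y(C)\,g_j^z(C)\big)=0.
\]
As $m(B-x_a)$ is based on $B-x_a$, this summand contributes nothing. We conclude that
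\begin{equation}\label{eq:rigid}
c_{ij}^2=p^2c_{jj}\qquad\text{for all }i,j.
\end{equation}

Since $c_{ij}=c_{ji}$, all the $c_{jj}$ are equal. Their sum is $p-p^2>0$, so \eqref{eq:rigid} with $i=j$ shows that $c_{jj}=p^2$. Hence $(r-1)p^2=p-p^2$, which means that $p=1/r$ and $k=3$. As $|g_j^y(C)|\le p$ and $c_{jj}=p^2$, each $g_j^y(C)$ is $\pm p$. Finally, \eqref{eq:rigid} gives $c_{1i}=\pm p^2$, so the product $g_1^y(C)g_i^y(C)$ is the constant $c_{1i}$.
\end{proof}

It remains to determine the signs.

\begin{lemma}\label{lem:alternate}
The uniformity $r$ is even, and $\varepsilon_i=(-1)^{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
Let $Z=\{w_1<\dots<w_r\}\subset\Q$ and put $\ell_a=\ell^y(Z-w_a)$. Since $Z$ is not a hyperedge, $e(Z+y)=\sum_a\ell_a$. So \eqref{eq:exact} gives
\[
\sum_{b\ne a}\E[\ell_a\ell_b]=(t-1)p=rp^2
\]
for each $a$. As in the proof of Lemma \ref{lem:m}, for $a<b$ we have
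\[
\E[\ell_a\ell_b]=p^2+c_{a,b-1}=p^2(1+\varepsilon_a\varepsilon_{b-1}).
\]
Write $s_a=\varepsilon_1+\dots+\varepsilon_a$. Taking $a=1$ gives $s_{r-1}=1$, so $r$ is even. For $2\le a\le r-1$ we then get
\[
\varepsilon_a(1-s_{a-1})+\varepsilon_{a-1}s_{a-1}=1.
\]
If $\varepsilon_a=-1$, this forces $\varepsilon_{a-1}=1$ and $s_{a-1}=1$. Thus the walk $s_1,s_2,\dots,s_{r-1}$ can step down only from height $1$. It starts and ends at height $1$, so it never reaches height $2$, and therefore it alternates between $1$ and $0$.
\end{proof}

\section{The cases of equality}\label{sec:equality}

By Lemmas \ref{lem:rigid} and \ref{lem:alternate}, each set $C$ has density $2/r$ in alternate gaps and density $0$ in the others. This is twice the average density. A second application of Ramsey's theorem turns it into a hypergraph that is too dense to exist, unless $r=4$.

\begin{proposition}\label{prop:double}
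Suppose that $r\ge3$ and $\pi(\calH^r_k)=(k-2)/r$. Then $k=3$ and $r$ is even. If in addition $r\ge6$, then $\pi(\calH^{r-3}_3)\ge 2/r$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:limit} there is a limiting hypergraph, so the first assertion follows from Lemmas \ref{lem:rigid} and \ref{lem:alternate}. These lemmas also give variables $u(C)\in\{-1,1\}$ with $g_i^y(C)=(-1)^ip\,u(C)$. So \eqref{eq:expand} becomes
\begin{equation}\label{eq:u}
\ell^y(B)=p+p\sum_{a=1}^{r-1}(-1)^a\,u(B-x_a).
\end{equation}

Let $r\ge6$. For positive integers $b$ and $N$, fix a set $T_{b,N}$ of $N^2$ rationals in the interval $(b,b+1)$. If $C$ is an $(r-2)$-set of positive integers with least element $b$, then $T_{b,N}$ lies in the second gap of $C$. By \eqref{eq:average}, Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:frequency}
\lim_{N\to\infty}\frac1{N^2}\sum_{w\in T_{b,N}}\ell^y(C+w)=p+p\,u(C).
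\end{equation}
Fix an outcome $\calG$ for which Definition \ref{def:limit}(b) and all of the countably many identities \eqref{eq:u} and \eqref{eq:frequency} hold.

By Ramsey's theorem, there is an infinite set $S$ of positive integers such that $u$ takes a constant value $u_0$ on the $(r-2)$-subsets of $S$. For $B\subset S$, equation \eqref{eq:u} gives $\ell^y(B)=p-pu_0$. Since $2p\notin\{0,1\}$, we have $u_0=1$.

Let $b=\min S$ and let $S'$ be any $n$-subset of $S-b$, where $n\ge r$. For $w\in T_{b,N}$, consider the $(r-3)$-graph
\[
\mathcal K_w=\{D\subset S'\mid D+b+w+y\in\calG\}.
\]
It is $\calH^{r-3}_3$-free, because no $r+1$ vertices of $\calG$ span three hyperedges. Apply \eqref{eq:frequency} to each set $C=D+b$, where $D$ is an $(r-3)$-subset of $S'$. It shows that the average of $|\mathcal K_w|$ over $w\in T_{b,N}$ tends to $2p\binom n{r-3}$. Hence $\ex(n,\calH^{r-3}_3)\ge\frac2r\binom n{r-3}$ for every $n\ge r$.
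\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r=2$, then $k=3$ and equality holds by Mantel's theorem. For $r=4$ and $k=3$ it holds by \cite{GS17}. Conversely, suppose that equality holds and $r\ge3$. By Proposition \ref{prop:double}, $k=3$ and $r$ is even. Suppose that $r\ge6$. Then $r-3$ is odd and at least $3$, so \eqref{eq:decaen} is strict in uniformity $r-3$, by the first assertion of Proposition \ref{prop:double}. Its second assertion now gives
\[
\frac2r\le\pi(\calH^{r-3}_3)<\frac1{r-3}\le\frac2r,
\]
a contradiction. Hence $r=4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:designs}]
By Ramsey's theorem, some $(r+1)$-set spans $0$ or $r+1$ hyperedges. After complementing if necessary, we may assume that every $(r+1)$-set spans $0$ or $t$ hyperedges, for some $1\le t\le r+1$. Counting the hyperedges that meet a given hyperedge in $r-1$ vertices gives
\[
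(t-1)(n-r)=r(\lambda-1).
\]
If $t=1$, then $\lambda=1$. If $t=r+1$, then $\calD$ is complete, which is excluded. Otherwise $\calD$ is $\calH^r_{t+1}$-free and has density $\lambda/(n-r+1)\ge(t-1)/r$. Since $n$ is large, Theorem \ref{thm:main} implies that $r=4$ and $t=2$, and then $\lambda=n/4$.
\end{proof}

\section{Hypergraphs with large minimum codegree}\label{sec:codegree}

In this section we prove Theorem \ref{thm:codegree}. Checksums of vertex labels have been used for related problems by Graham and Sloane \cite{GrS} and by Sidorenko \cite{S24}. They give no control over an $(r-1)$-set in which many labels coincide. We therefore let each hyperedge have a root, which supplies its own labels for the other vertices. A checksum is then used to recognize the root after any other vertex has been deleted.

Let $r\ge3$ and choose a prime $q$ with $5r^2\le q\le10r^2$. Define $\phi:\F_q\to\F_q^2$ by $\phi(a)=(a,a^2)$. Since $q$ is odd, the sum $\phi(a)+\phi(a')$ determines the unordered pair $\{a,a'\}$. We order $\F_q$ as $0<1<\dots<q-1$. On a set of $n$ vertices, choose the following independently and uniformly at random:
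\begin{itemize}
\item a label $a_v(x)\in\F_q$ for each ordered pair $(v,x)$ of distinct vertices;
\item a checksum $s(v)\in\F_q^2$ and two bits $\alpha(v),\beta(v)\in\{0,1\}$ for each vertex $v$.
\end{itemize}

A vertex $v$ of an $(r-1)$-set $B$ is \emph{marked in $B$} if
\[
s(v)-\sum_{x\in B-v}\phi(a_v(x))=\phi(b)
\]
for some $b\in\F_q$. This $b$ is unique and is called the \emph{missing label}. If $v$ is the only marked vertex of $B$, then it is the \emph{leader} of $B$.

\begin{definition}\label{def:construction}
An $r$-set $A=B+y$ is a \emph{hyperedge with root $y$} if the following hold.
\begin{itemize}
\item[(a)] The labels $a_y(x)$, for $x\in B$, are distinct, and $\sum_{x\in B}\phi(a_y(x))=s(y)$.
\item[(b)] For every $x\in B$, the vertex $y$ is the leader of $A-x$.
\item[(c)] If $B$ has no leader, then $\alpha(y)=0$. If $B$ has a leader $v$, then $\alpha(y)=1-\alpha(v)$.
\item[(d)] If $B$ has a leader $v$, list the labels $a_v(x)$, for $x\in B-v$, in increasing order of $a_y(x)$, and append the missing label of $v$ in $B$. The number of inversions in this sequence is congruent to $\beta(y)$ modulo $2$.
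\end{itemize}
Let $\calH$ be the $r$-graph of all sets that are hyperedges with some root.
\end{definition}

Note that (a) already implies that $y$ is marked in $A-x$, with missing label $a_y(x)$.

\begin{lemma}\label{lem:free}
For every outcome of the random choices, $\calH$ is $\calH^r_3$-free.
\end{lemma}

\begin{proof}
Suppose that $X=C\cup\{x_1,x_2,x_3\}$ has $r+1$ vertices and that each $A_i=X-x_i$ is a hyperedge with root $y_i$. Form a directed graph on $\{1,2,3\}$ with $i\to j$ whenever $y_i=x_j$. Every out-degree is at most $1$. If $i$ and $j$ are not adjacent, then $y_i$ and $y_j$ both lie in $X-x_i-x_j$. Each of them is the leader of this set, and comparing missing labels gives
\begin{equation}\label{eq:roots}
y_i=y_j\qquad\text{and}\qquad a_{y_i}(x_i)=a_{y_i}(x_j).
\end{equation}

First suppose that all pairs are adjacent. Then the directed graph is a cycle, say $y_1=x_2$, $y_2=x_3$ and $y_3=x_1$. The set $A_1-y_1=A_2-x_1$ has leader $y_2$, so $\alpha(y_1)\ne\alpha(y_2)$ by (c). In the same way $\alpha(y_2)\ne\alpha(y_3)$ and $\alpha(y_3)\ne\alpha(y_1)$, which is impossible.

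We may therefore assume that $2$ and $3$ are not adjacent. Write $y=y_2=y_3$, so that $a_y(x_2)=a_y(x_3)$. If $y\in C$, then $1$ is adjacent to at most one of $2$ and $3$, and \eqref{eq:roots} gives $y_1=y$. This contradicts (a) for $A_1$. Hence $y=x_1$. Put
\[
v=y_1,\qquad B_2=A_2-y=A_1-x_2,\qquad B_3=A_3-y=A_1-x_3.
\]

Suppose that $v\notin C$, say $v=x_2$. Then $B_2+v$ and $B_2+y$ are hyperedges with roots $v$ and $y$, so $\alpha(v)=\alpha(y)$ by (c). But $v$ is the leader of $B_3$, so (c) for $A_3$ gives $\alpha(y)\ne\alpha(v)$, a contradiction.

Finally, suppose that $v\in C$. Then $v$ is the leader of both $B_2=C+x_3$ and $B_3=C+x_2$, with missing labels $a_v(x_2)$ and $a_v(x_3)$ respectively. Since $a_y(x_2)=a_y(x_3)$, the sequences in (d) for $A_2$ and $A_3$ differ by interchanging the entries $a_v(x_2)$ and $a_v(x_3)$. Their entries are distinct, by (a) for $A_1$. So their numbers of inversions have different parities, and they cannot both be congruent to $\beta(y)$.
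\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codegree}]
Fix an $(r-1)$-set $B$ and condition on all of the random choices that involve only vertices of $B$. For $y\notin B$, consider the event that $B+y$ is a hyperedge with root $y$. It depends only on $s(y)$, $\alpha(y)$, $\beta(y)$ and the labels $a_y(x),a_x(y)$ with $x\in B$. These events are therefore independent for different $y$.

The labels $a_y(x)$ fail to be distinct with probability at most $r^2/(2q)$. Let $v,x\in B$ be distinct. If $v$ is marked in $B-x+y$, then $\phi(a_v(y))+\phi(b)$ equals a prescribed vector for some $b$, and this leaves at most two possibilities for $a_v(y)$. Hence, with probability at least
\[
1-\frac{r^2}{2q}-\frac{2r^2}{q}\ge\frac12,
\]
the labels $a_y(x)$ are distinct and no vertex of $B$ is marked in any of the sets $B-x+y$. Given this, $s(y)$ satisfies (a) with probability $q^{-2}$, and then (b) holds as well. The two bits satisfy (c) and (d) with probability at least $1/4$. So each of the events has probability at least $1/(8q^2)\ge1/(800r^4)$.

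By Chernoff's inequality and a union bound over the $\binom n{r-1}$ choices of $B$, the minimum codegree of $\calH$ is at least $(1-o(1))\,n/(800r^4)$ with probability tending to $1$. Together with Lemma \ref{lem:free}, this completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

The configurations used in the proof of Theorem \ref{thm:main} are very rare, so the method is unlikely to give a large gap in \eqref{eq:decaen}. In particular, it leaves open the asymptotic problem, in which the constant is known to lie between $e^{-1}$ and $1$ by \cite{PYZ}.

\begin{question}
Is there a constant $c>0$ such that $\pi(\calH^r_3)\le(1-c)/r$ for all $r\ge5$?
\end{question}

Corollary \ref{cor:designs} concerns one uniformity at a time. Outside $r\in\{2,4\}$, designs with the Frankl--F\"uredi property do occur for small $n$. Examples are the $2-(6,3,2)$ design of \cite{FF84} and the $5-(12,6,2)$ design of \cite{GS22}.

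\begin{question}
Are there only finitely many pairs $(n,r)$, with $n>r\ge5$, for which there is an $(r-1)-(n,r,n/r)$ design in which every $r+1$ vertices span $0$ or $2$ hyperedges?
\end{question}

Finally, Theorems \ref{thm:main} and \ref{thm:codegree} show that $1/(800r^4)\le\pi_{\rm co}(\calH^r_3)<1/r$ for $r\ge5$. We have no reason to believe that the exponent $4$ is best possible.

\begin{question}
Does $\pi_{\rm co}(\calH^r_3)$ have the same order of magnitude as $\pi(\calH^r_3)$ when $r\to\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBLZ} W. Belkouche, A. Boussa\"iri, S. Lakhlifi and M. Zaidi, Matricial characterization of tournaments with maximum number of diamonds, arXiv:1906.04672.

\bibitem{dC83} D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, \emph{Ars Combin.} 16 (1983), 5--10.

\bibitem{CL99} F. Chung and L. Lu, An upper bound for the Tur\'an number $t_3(n,4)$, \emph{J. Combin. Theory Ser. A} 87 (1999), 381--389.

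\bibitem{Cl} F. C. Clemen, Applications of sparse hypergraph colorings, arXiv:2406.01499.

\bibitem{FPVV} V. Falgas-Ravry, O. Pikhurko, E. R. Vaughan and J. Volec, The codegree threshold of $K_4^-$, arXiv:2112.09396.

\bibitem{FV13} V. Falgas-Ravry and E. R. Vaughan, Applications of the semi-definite method to the Tur\'an density problem for $3$-graphs, \emph{Combin. Probab. Comput.} 22 (2013), 21--54.

\bibitem{FF84} P. Frankl and Z. F\"uredi, An exact result for $3$-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{GrS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{GS17} K. Gunderson and J. Semeraro, Tournaments, $4$-uniform hypergraphs, and an exact extremal result, \emph{J. Combin. Theory Ser. B} 126 (2017), 114--136.

\bibitem{GS22} K. Gunderson and J. Semeraro, Tur\'an numbers and switching, arXiv:2204.10775.

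\bibitem{K05} O. Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{LT10} I. Leader and T. S. Tan, Directed simplices in higher order tournaments, \emph{Mathematika} 56 (2010), 173--181.

\bibitem{LZ09} L. Lu and Y. Zhao, An exact result for hypergraphs and upper bounds for the Tur\'an density of $K^r_{r+1}$, \emph{SIAM J. Discrete Math.} 23 (2009), 1324--1334.

\bibitem{MT} K. Markstr\"om and C. Thomassen, Partite Tur\'an-densities for complete $r$-uniform hypergraphs on $r+1$ vertices, arXiv:1903.04270.

\bibitem{M03} D. Mubayi, On hypergraphs with every four points spanning at most two triples, \emph{Electron. J. Combin.} 10 (2003), N10.

\bibitem{MZ07} D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, \emph{J. Combin. Theory Ser. A} 114 (2007), 1118--1132.

\bibitem{PYZ} O. Pikhurko, J. Yang and X. Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.

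\bibitem{RRS} C. Reiher, V. R\"odl and M. Schacht, On a generalisation of Mantel's theorem to uniformly dense hypergraphs, arXiv:1607.07068.

\bibitem{S82} A. Sidorenko, The method of quadratic forms and Tur\'an's combinatorial problem, \emph{Moscow Univ. Math. Bull.} 37 (1982), 1--5.

\bibitem{S24} A. Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, arXiv:2205.02006.

\end{thebibliography}

\end{document}
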